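\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sv}{\mathrm{sv}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
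\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\n}{\mathfrak{n}}

\title[The quantum spectral curve and single-valued MZVs]{The perturbative quantum spectral curve is defined over single-valued multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anomalous dimensions in planar $\mathcal{N}=4$ super Yang--Mills theory are conjectured to involve only single-valued multiple zeta values. For arbitrary operators and to all loop orders, we prove that the quantum spectral curve at weak coupling is equivalent to a system of polynomial equations over the single-valued multiple zeta values. The conjecture follows for every coefficient that the curve determines, provided that the solution lifts to motivic multiple zeta values.
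\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In all that follows, $g$ is a formal variable (the coupling constant), $z$ is a complex variable, and $\Qb\subset\C$ is the field of algebraic numbers. The transpose of a matrix $X$ is written $X^\T$.

For positive integers $k_1,\ldots,k_r$ with $k_r\ge 2$, the \textbf{multiple zeta value} (MZV) is
\[
\zeta(k_1,\ldots,k_r):=\sum_{0<m_1<\cdots<m_r}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}.
\]
Let $\cZ$ be the $\Q$-algebra generated by the MZVs. Let $\cZ^{\sv}\subset\cZ$ be the subalgebra of \textbf{single-valued multiple zeta values} of Schnetz \cite{Schnetz} and Brown \cite{Brown-sv}, which is recalled in Section \ref{sec:sv}. It contains $\zeta(3),\zeta(5),\ldots$, and conjecturally it contains neither $\zeta(2)$ nor $\zeta(3,5)$. We write $\Qb\cZ$ and $\Qb\cZ^{\sv}$ for the $\Qb$-spans of these algebras in $\C$.

The \textbf{quantum spectral curve} (QSC) of Gromov, Kazakov, Leurent and Volin \cite{GKLV1,GKLV2} describes the conformal dimensions of all single-trace operators in planar $\mathcal{N}=4$ super Yang--Mills theory. Its unknowns are two column vectors $P=(P_a)$ and $P^\vee=(P^a)$ of length $4$ and an antisymmetric $4\times 4$ matrix $\mu$. They are functions of the spectral parameter $u=iz$ and satisfy
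\begin{equation}\label{eq:QSC}
\begin{gathered}
\widetilde{\mu}-\mu=P\widetilde{P}^{\T}-\widetilde{P}P^{\T},\qquad
\widetilde{P}=\mu P^\vee,\qquad
\widetilde{\mu}(z)=\mu(z+1),\\
P^{\T}P^\vee=0,\qquad \Pf\mu=1.
\end{gathered}
\end{equation}
The tilde denotes continuation around the branch point $u=2g$. An operator is selected by algebraic conditions on $P$ and $P^\vee$, which we call a \textbf{state}. Its conformal dimension
\[
\Delta=\sum_{n\ge0}\Delta_n g^n
\]
is read off from the behaviour of $P$ and $P^\vee$ at infinity. Perturbation theory looks for \textbf{formal solutions} of \eqref{eq:QSC}, that is, solutions which are series in $g$. Precise definitions are in Section \ref{sec:QSC}.

The arithmetic of the numbers $\Delta_n$ has mainly been explored by computation. Leurent and Volin \cite{LV} found an MZV of depth three in the Konishi dimension at eight loops. Marboe and Volin then gave an algorithm that solves \eqref{eq:QSC} order by order in the $\mathfrak{sl}(2)$ sector, and showed the following.

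\begin{thm}[\cite{MV0}]\label{thm:MV}
For operators in the $\mathfrak{sl}(2)$ sector, all coefficients $\Delta_n$ produced by this algorithm lie in $\Qb\cZ$.
\end{thm}

They also observed that every coefficient they had computed, up to ten loops, lies in the much smaller algebra $\Qb\cZ^{\sv}$. The algorithm was later extended to general operators \cite{MV1,MV2}. The conjecture that comes out of these works is that
\begin{equation}\label{eq:conj}
\Delta_n\in\Qb\cZ^{\sv}\qquad\text{for every operator and every }n.
\end{equation}
This is not visible in the algorithm. It uses the Taylor coefficients of multiple Hurwitz zeta functions, and these are arbitrary MZVs.

We treat \eqref{eq:conj} for all operators at once. For the conjecture to make sense, the QSC must single out the number $\Delta_n$. We need this only in a weak form. We say that $\Delta_n$ is \textbf{determined} by a state if it takes at most countably many values on the formal solutions in that state. We call a formal solution \textbf{motivic} if it lifts to a solution over the motivic MZVs (Definition \ref{df:motivic}). Our main theorem is the following.

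\begin{thm}\label{thm:main}
Let $(P,P^\vee,\mu,\Delta)$ be a formal solution of the QSC in an arbitrary state, and suppose that $\Delta_n$ is determined by this state.
\begin{enumerate}
\item The number $\Delta_n$ is algebraic over the field $\Q(\cZ^{\sv})$.
\item If the solution is motivic, then $\Delta_n\in\Qb\cZ^{\sv}$.
\end{enumerate}
\end{thm}

Both parts come from Theorem \ref{thm:sv}, which needs neither hypothesis. It replaces the QSC by an equivalent system of polynomial equations with coefficients in $\Qb\cZ^{\sv}$. It also gives a closed formula for the Laurent expansion of $\mu$ at the origin in terms of the single-valued associator. The idea is as follows. The matrix $\mu$ is bilinear in a solution of a difference equation that is regular on the right and a solution that is regular on the left. The antisymmetry of $\mu$ forces the transposed coefficients of this equation to be the transforms of the original coefficients under the single-valued associator. The bilinear expression then collapses to a single-valued one.

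We do not prove that formal solutions exist or that they are isolated; the conjecture takes both for granted. The lifting hypothesis in (2) says that the solution does not rely on relations among real MZVs that fail motivically. By Grothendieck's period conjecture there should be no such relations. We have not been able to remove this hypothesis, and (1) is what we prove without it.

\section{Single-valued multiple zeta values}\label{sec:sv}

Let $\Lambda$ be a commutative $\Q$-algebra and $\cV:=\Lambda\langle\!\langle e_0,e_1\rangle\!\rangle$, with $e_0$ and $e_1$ primitive of weight one. Let $\sigma$ be the automorphism $e_j\mapsto -e_j$ of $\cV$. Let $S$ be the antipode, which is the anti-automorphism $e_j\mapsto-e_j$. We denote by $\cG(\Lambda)$ the set of group-like series without linear terms. It is a group under the Ihara product
\[
\varphi\circledast\psi:=\psi(\varphi e_0\varphi^{-1},e_1)\,\varphi
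\]
(see \cite{Racinet}), and $\sigma$ is an automorphism of this group. For $\varphi\in\cG(\Lambda)$ we define $\varphi^{\sv}\in\cG(\Lambda)$ by
\begin{equation}\label{eq:defsv}
\varphi^{\sv}\circledast\sigma(\varphi)=\varphi .
\end{equation}
Applying $\sigma$ to \eqref{eq:defsv} shows that $\sigma(\varphi^{\sv})$ is the $\circledast$-inverse of $\varphi^{\sv}$.

Let $\Phi\in\cG(\R)$ be the Drinfeld associator, in which $e_0^{k_r-1}e_1\cdots e_0^{k_1-1}e_1$ has coefficient $(-1)^r\zeta(k_1,\ldots,k_r)$ for $k_r\ge2$. The \textbf{single-valued associator} is $W:=\Phi^{\sv}$, and $\cZ^{\sv}$ is the $\Q$-algebra generated by its coefficients \cite{Brown-sv}. (Words are read in the opposite direction in \cite{Brown-sv}.)

Put $y_k:=-e_0^{k-1}e_1$ and $\cY:=\Lambda\oplus\cV e_1=\Lambda\langle\!\langle y_1,y_2,\ldots\rangle\!\rangle$. Let $f\mapsto f^*$ be the anti-automorphism of $\cY$ that fixes every $y_k$. We extend $\sigma$ and $*$ to series in $z$ coefficientwise, and we set
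\[
M_y(z):=1+\sum_{k\ge1}y_kz^{-k}.
\]
For $\varphi\in\cG(\Lambda)$, let $c_k(\varphi)$ be the coefficient of $e_0^{k-1}e_1$ in $\varphi$, and put
\[
\Gamma_\varphi(t):=\exp\Bigl(\sum_{k\ge2}\frac{(-1)^{k+1}}{k}c_k(\varphi)t^k\Bigr),\qquad
\varphi^\sharp:=\Gamma_\varphi(y_1)^{-1}\varphi,\qquad
\kappa_\varphi:=\Gamma_\varphi(y_1)^{-1}\Gamma_\varphi(-y_1)^{-1}.
\]
Let $a_\varphi$ be the automorphism of $\cV$ given by $e_0\mapsto\varphi^\sharp e_0(\varphi^\sharp)^{-1}$ and $e_1\mapsto e_1$. It preserves $\cY$ and fixes $y_1$. There are unique elements $F_n(\varphi)\in\cY$ with $\varphi^\sharp=\sum_{n\ge0}F_n(\varphi)e_0^n$. We define
\[
B_n(\varphi):=(-1)^n\sigma(F_n(\varphi))^*,\qquad
F_\varphi(z):=\sum_{n\ge0}F_n(\varphi)z^n,\qquad
B_\varphi(z):=\sum_{n\ge0}B_n(\varphi)z^n .
\]
For $s\ge1$, the coefficient of $z^{-s}$ in $F_\varphi M_yB_\varphi$ is
\[
\omega_s(\varphi):=\sum_{m,n\ge0}F_m(\varphi)\,y_{s+m+n}\,B_n(\varphi)=y_s+(\text{terms of weight}>s).
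\]

For $\varphi=\Phi$, the coefficients of $\omega_s(\varphi)$ are those in Bouillot's reduction of multitangent functions \cite{Bouillot}. Their relation to the associator is studied by Hirose \cite{Hirose} and by Kawamura and Maesaka \cite{KM}, whose conventions we follow. We prove the identities that we need.

\begin{lem}\label{lem:alg}
For $\varphi,\psi\in\cG(\Lambda)$ and $s\ge1$, the following hold.
\begin{enumerate}
\item $\omega_s(\varphi)=a_\varphi(y_s)\kappa_\varphi$.
\item $F_{\sigma\varphi}=B_\varphi^*$ and $\omega_s(\sigma\varphi)=\omega_s(\varphi)^*$.
\item $a_{\varphi\circledast\psi}=a_\varphi\circ a_\psi$ and $F_{\varphi\circledast\psi}=a_\varphi(F_\psi)F_\varphi$.
\end{enumerate}
Consequently,
\begin{equation}\label{eq:key}
a_{\varphi^{\sv}}\bigl(\omega_s(\varphi)^*\bigr)=\omega_s(\varphi),\qquad
a_{\varphi^{\sv}}(B_\varphi^*)\,F_{\varphi^{\sv}}=F_\varphi .
\end{equation}
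\end{lem}

\begin{proof}
(1) We have $S(y_k)e_1=e_1\sigma(y_k)$, and hence $S(f)e_1=e_1\sigma(f)^*$ for all $f\in\cY$. This gives
\[
S(\varphi^\sharp)e_1=\sum_{n\ge0}e_0^ne_1B_n(\varphi).
\]
Since $\varphi$ is group-like, $S(\varphi)=\varphi^{-1}$, so that $S(\varphi^\sharp)=(\varphi^\sharp)^{-1}\kappa_\varphi$. Therefore
\[
\omega_s(\varphi)=-\varphi^\sharp e_0^{s-1}S(\varphi^\sharp)e_1
=-\varphi^\sharp e_0^{s-1}(\varphi^\sharp)^{-1}e_1\kappa_\varphi=a_\varphi(y_s)\kappa_\varphi .
\]

(2) From $\Gamma_{\sigma\varphi}(t)=\Gamma_\varphi(-t)$ we get $(\sigma\varphi)^\sharp=\sigma(\varphi^\sharp)$. Hence $F_n(\sigma\varphi)=B_n(\varphi)^*$ and $B_n(\sigma\varphi)=F_n(\varphi)^*$. Both formulas follow.

(3) Modulo words containing $e_1$ at least twice, $\varphi\circledast\psi\equiv\varphi+\psi-1$. Thus $\Gamma_{\varphi\circledast\psi}=\Gamma_\varphi\Gamma_\psi$, and so $(\varphi\circledast\psi)^\sharp=a_\varphi(\psi^\sharp)\varphi^\sharp$. This proves the first formula. The second follows from
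\[
a_\varphi(\psi^\sharp)\varphi^\sharp=\sum_{n}a_\varphi(F_n(\psi))\,\varphi^\sharp e_0^n=\sum_{m,n}a_\varphi(F_n(\psi))F_m(\varphi)e_0^{m+n}.
\]

Finally, \eqref{eq:key} is obtained by applying (1)--(3) to \eqref{eq:defsv}, because $\kappa_{\sigma\varphi}=\kappa_\varphi$ is a series in $y_1$.
\end{proof}

We close this section with the analytic meaning of these series when $\varphi=\Phi$. Let $\cM$ be the ring of meromorphic functions on $\C$ that are holomorphic outside $\Z$ and have polynomial growth as $|\im z|\to\infty$ in every vertical strip. With $H_n:=\sum_{j\le n}1/j$, put
\[
F(z):=\lim_{n\to\infty}e^{-H_ny_1}M_y(z+n)\cdots M_y(z+1),\qquad
B(z):=\sigma(F(-z))^*,\qquad
\Omega:=FM_yB .
\]
Limits and estimates for elements of $\cY$ are understood coefficient by coefficient. The coefficients of $F$ are the regularized multiple Hurwitz zeta functions, and those of $\Omega$ are the multitangent functions. The next lemma is standard (cf.\ \cite{Bouillot}).

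\begin{lem}\label{lem:an}
\begin{enumerate}
\item The coefficients of $F^{\pm1}$ and $B^{\pm1}$ lie in $\cM$. They are holomorphic for $\re z>-1$ and for $\re z<1$, respectively.
\item We have $F(z)=F(z+1)M_y(z+1)$ and $B(z+1)=M_y(z)B(z)$. Hence $\Omega(z+1)=\Omega(z)$.
\item We have $\Omega(z)\to e^{\mp\pi iy_1}$ as $\im z\to\pm\infty$.
\item The Taylor series of $F$ and $B$ at $0$ are $F_\Phi$ and $B_\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ be Euler's constant and $E(z):=e^{-(\gamma+\log z)y_1}$, with the principal logarithm. Since $E(z)^{-1}E(z-1)=1+y_1/z+O(|z|^{-2})$, the series $C(z):=E(z)M_y(z)E(z-1)^{-1}$ is $1+O(|z|^{-3/2})$ for large $z$ off the negative real axis. For $z\notin(-\infty,0]$ the limit therefore exists locally uniformly, and
\[
F(z)=\bigl(\cdots C(z+2)C(z+1)\bigr)E(z).
\]
The equations in (2) follow from the definitions, and they continue $F$ meromorphically to $\C$. In a vertical strip we obtain
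\[
F(z)=\bigl(1+O(|\im z|^{-1/2})\bigr)E(z),\qquad
B(z)=E(-z)^{-1}\bigl(1+O(|\im z|^{-1/2})\bigr).
\]
This proves (1). It also proves (3), because $E(z)E(-z)^{-1}=e^{\mp\pi iy_1}$ for $\pm\im z>0$.

The equality $F(0)=F_0(\Phi)$ is the comparison of the harmonic and shuffle regularizations (\cite[Theorem 1]{IKZ}; see also \cite{Racinet}). Let $\tau$ be the substitution $e_0\mapsto e_0-z$ on $\cV[[z]]$. It fixes $y_1$ and sends $M_y(n)$ to $M_y(n+z)$, so the Taylor series of $F$ is $\tau(F_0(\Phi))$. It also fixes $\Phi^\sharp$, because $\log\Phi$ is a Lie series without linear terms. Hence
\[
\sum_n\tau(F_n(\Phi))(e_0-z)^n=\sum_nF_n(\Phi)e_0^n .
\]
Replacing the final powers of $e_0$ by powers of $z$ gives $\tau(F_0(\Phi))=F_\Phi(z)$. The claim for $B$ follows.
\end{proof}

Let $\cE$ be the $\C(z)$-algebra of meromorphic functions generated by the coefficients of $F$. In the language of \cite{LV,MV0}, it is the algebra generated by rational functions and $\eta$-functions.

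\section{The quantum spectral curve}\label{sec:QSC}

In this section we define formal solutions and two systems of polynomial equations. Let $\Lambda$ be a commutative $\Qb$-algebra. Put $\rho:=z(1+4g^2/z^2)^{1/2}\in\Q[z^{\pm1}][[g]]$ and
\[
\cO_\Lambda:=\Lambda\bigl[z,(z+n)^{-1}\mid n\in\Z\bigr],\qquad
\cB_\Lambda:=\Lambda[[z]]((g))\oplus\rho\,\Lambda[[z]]((g))\subset\Lambda((z))((g)).
\]
The sum is direct over $\Q$, because $z^2+4g^2$ is not a square in the fraction field of $\Q[[z,g]]$. It is direct over $\Lambda$, as one sees by applying $\Q$-linear forms $\Lambda\to\Q$. Let $f\mapsto\widetilde f$ be the involution $\rho\mapsto-\rho$ of the ring $\cB_\Lambda$. Membership in $\cB_\C$ is the usual requirement that $f+\widetilde f$ and $(f-\widetilde f)/\sqrt{u^2-4g^2}$ be regular at $u=0$ at each order in $g$.

\begin{df}\label{df:formal}
\begin{enumerate}
\item Consider triples $(P,P^\vee,\Delta)$ in which $\Delta\in\Lambda[[g]]$, the vectors $P$ and $P^\vee$ have entries in $\cB_\Lambda\cap\Lambda[z^{\pm1}][[g]]$, and $P^\T P^\vee=0$. A \textbf{state} is a set $\cQ$ of polynomial equations over $\Qb$ in the coefficients of such a triple. A triple that satisfies them is a \textbf{$\cQ$-triple} over $\Lambda$. We attach to it the matrix
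\[
M:=1-P(P^\vee)^\T,\qquad\text{with inverse}\quad M^{-1}=1+P(P^\vee)^\T .
\]
\item A matrix $m$ over $\Lambda((z))((g))$ satisfies the \textbf{local equations} of the triple if
\begin{equation}\label{eq:local}
m\in\Mat_4(\cB_\Lambda),\quad m^\T=-m,\quad
\widetilde m-m=P\widetilde P^\T-\widetilde PP^\T,\quad
\widetilde P=mP^\vee,\quad \Pf m=1 .
\end{equation}
\item A \textbf{formal solution} in the state $\cQ$ is a $\cQ$-triple over $\C$ together with $\mu\in\Mat_4(\cM((g)))$ such that:
\begin{enumerate}
\item the Laurent expansion $m$ of $\mu(z)$ at $z=0$ satisfies \eqref{eq:local}, and that of $\mu(z+1)$ is $\widetilde m$;
\item the equation $X(z+1)=M(z)|_{g=0}\,X(z)$ has a solution $X\in\Mat_4(\cE)$ with $\det X\ne0$.
\end{enumerate}
\end{enumerate}
\end{df}

\begin{rmk}
This is the setting of the perturbative algorithms in \cite{MV0,MV2}. We use the symmetry $(P,P^\vee)\mapsto((gx)^{\lambda}P,(gx)^{-\lambda}P^\vee)$, where $x$ is the Zhukovsky variable, to make all exponents at infinity integers. The Cartan charges of an operator prescribe asymptotics $P_a\sim A_az^{n_a}$ and $P^a\sim A^az^{-n_a-1}$, where $A_aA^a$ is a given polynomial in $\Delta$ with algebraic coefficients \cite{GKLV2}. These conditions form a state. One may add the one-loop data of a particular multiplet, which are algebraic numbers, and a choice of gauge. Condition (b) says that the leading-order functions $Q_{a|i}$ are built from rational functions and $\eta$-functions, as in \cite{MV1}. No left-right symmetry and no restriction on the charges is assumed.
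\end{rmk}

If $m$ satisfies \eqref{eq:local}, then $(P^\vee)^\T m=-\widetilde P^\T$ and $(P^\vee)^\T mP^\vee=0$. Hence
\begin{equation}\label{eq:conseq}
MmM^\T=\widetilde m,\qquad
Mm=m+P\widetilde P^\T=\widetilde m+\widetilde PP^\T .
\end{equation}
In particular $Mm$ is fixed by the involution, so it has no pole at $z=0$.

A sequence $Y=(Y_k)_{k\ge1}$ in $\Mat_4(\Lambda[[g]])$ is \textbf{admissible} if every $Y_k$ is strictly upper triangular modulo $g$ and $Y_k\to0$ $g$-adically. Modulo any power of $g$, only finitely many words in the $Y_k$ are then nonzero. So $y_k\mapsto Y_k$ defines a continuous homomorphism $\cY\to\Mat_4(\Lambda[[g]])$, which we write $f\mapsto f[Y]$. The same holds for $Y^\T:=(Y_k^\T)_k$, and
\begin{equation}\label{eq:transpose}
f[Y]^\T=f^*[Y^\T].
\end{equation}
We put $M_Y:=1+\sum_kY_kz^{-k}$.

\begin{df}\label{df:systems}
A \textbf{datum} over $\Lambda$ consists of a $\cQ$-triple, a matrix $R\in\GL_4(\cO_\Lambda[[g]])$, an admissible sequence $Y$, and an antisymmetric matrix $L\in\Mat_4(\Lambda((g)))$, such that
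\begin{equation}\label{eq:gauge}
M(z)R(z)=R(z+1)M_Y(z).
\end{equation}
Let $\varphi,\psi\in\cG(\Lambda)$.
\begin{enumerate}
\item The datum \textbf{solves $\Sigma(\varphi)$} if
\begin{equation}\label{eq:polar}
\omega_s(\varphi)[Y]\,L=L\,\omega_s(\varphi)[Y]^\T\qquad(s\ge1)
\end{equation}
and the matrix $RM_Y^{-1}F_\varphi[Y]^{-1}L\,B_\varphi[Y]^\T R^\T$ satisfies \eqref{eq:local}.
\item The datum \textbf{solves $\Sigma^{\sv}(\psi)$} if
\begin{equation}\label{eq:twist}
a_\psi(y_k)[Y]\,L=L\,Y_k^\T\qquad(k\ge1)
\end{equation}
and the matrix $RM_Y^{-1}F_\psi[Y]^{-1}LR^\T$ satisfies \eqref{eq:local}.
\end{enumerate}
Here $R$ is expanded at $z=0$.
\end{df}

Taken coefficient by coefficient in $g$ and $z$, all these conditions are polynomial equations. Their coefficients lie in the $\Qb$-algebra generated by the coefficients of $\varphi$ or $\psi$. A homomorphism $h$ of $\Qb$-algebras thus sends solutions of $\Sigma(\varphi)$ to solutions of $\Sigma(h\varphi)$, and likewise for $\Sigma^{\sv}$.

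\section{A proof of Theorem \ref{thm:main} (1)}

The following theorem is the precise form of the title. Part (1) of Theorem \ref{thm:main} is deduced from it in Corollary \ref{cor:aut}.

\begin{thm}\label{thm:sv}
For a $\cQ$-triple over $\C$, the following are equivalent.
\begin{enumerate}
\item It extends to a formal solution of the QSC.
\item It extends to a datum over $\C$ that solves $\Sigma(\Phi)$.
\item It extends to a datum over $\C$ that solves $\Sigma^{\sv}(W)$.
\end{enumerate}
Moreover, for every formal solution the datum can be chosen so that the Laurent expansion of $\mu$ at $z=0$ is
\[
R\,M_Y^{-1}\,F_W[Y]^{-1}\,L\,R^\T .
\]
\end{thm}

We need two lemmas. The first one is where single-valuedness comes from.

\begin{lem}\label{lem:collapse}
Let $\varphi\in\cG(\Lambda)$ and $\psi:=\varphi^{\sv}$. Let $Y$ be admissible and $L\in\Mat_4(\Lambda((g)))$. Then \eqref{eq:polar} is equivalent to \eqref{eq:twist}, and these conditions imply
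\[
F_\varphi[Y]^{-1}L\,B_\varphi[Y]^\T=F_\psi[Y]^{-1}L .
\]
In particular, $\Sigma(\varphi)$ and $\Sigma^{\sv}(\varphi^{\sv})$ have the same solutions.
\end{lem}

\begin{proof}
Consider
\[
\mathcal{A}:=\{f\in\cY\mid a_\psi(f)[Y]\,L=L\,f[Y^\T]\}.
\]
Both $f\mapsto a_\psi(f)[Y]$ and $f\mapsto f[Y^\T]$ are continuous homomorphisms, so $\mathcal{A}$ is a closed $\Lambda$-subalgebra of $\cY$. Condition \eqref{eq:twist} says that $\mathcal{A}$ contains all $y_k$, that is, $\mathcal{A}=\cY$. By \eqref{eq:transpose} and the first identity in \eqref{eq:key}, condition \eqref{eq:polar} says that $\mathcal{A}$ contains all $\omega_s(\varphi)^*$. These elements equal $y_s$ up to terms of higher weight, so they generate $\cY$ topologically. Hence \eqref{eq:polar} also says that $\mathcal{A}=\cY$.

Assume that $\mathcal{A}=\cY$. Apply the defining relation of $\mathcal{A}$ to the coefficients of $B_\varphi^*$ and use the second identity in \eqref{eq:key}. We get
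\[
L\,B_\varphi[Y]^\T=L\,B_\varphi^*[Y^\T]=a_\psi(B_\varphi^*)[Y]\,L=F_\varphi[Y]\,F_\psi[Y]^{-1}L .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:normal}
For every formal solution, there exist $R\in\GL_4(\cO_\C[[g]])$ and an admissible $Y$ satisfying \eqref{eq:gauge}.
\end{lem}

\begin{proof}
Write $\cO:=\cO_\C$ and $M_0:=M|_{g=0}\in\GL_4(\cO)$. We first make $M_0$ unitriangular.

Let $\cE_r\subset\cE$ be the $\C(z)$-span of the products of coefficients of $F$ whose words in the $y_k$ have total length at most $r$. By Lemma \ref{lem:an} (2), the shift $z\mapsto z+1$ preserves $\cE_r$ and fixes each such product modulo $\cE_{r-1}$. So the difference module $\cE_r/\cE_{r-1}$ is a sum of copies of the simple module $\C(z)$, and the same is true of its submodules.

Let $\theta$ act on row vectors by $(\theta v)(z):=v(z+1)M_0(z)$. With $X$ as in Definition \ref{df:formal} (3)(b), the map $v\mapsto vX$ embeds $\C(z)^4$ in $\cE^4$ and turns $\theta$ into the shift. Hence $\C(z)^4$ has a complete $\theta$-stable flag in which each graded piece is spanned by a $\theta$-fixed vector.

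The ring $\cO$ is a principal ideal domain, so $\cO^4$ has a basis adapted to this flag. In this basis $\theta$ is triangular. Its diagonal entries lie in $\cO^\times$ and have the form $r(z+1)/r(z)$ with $r\in\C(z)^\times$. The order of $r$ is then constant along every nonzero class in $\C/\Z$, so it is zero there. Thus $r\in\cO^\times$, and we may rescale the basis so that the diagonal entries become $1$. This gives $R_1\in\GL_4(\cO)$ such that $R_1(z+1)^{-1}M_0(z)R_1(z)$ is upper unitriangular.

For $j\ge1$, let $\n_j\subset\Mat_4(\cO[[g]])$ consist of the matrices in which $g^l$ occurs in the entry $(a,b)$ only if $4l+b-a\ge j$. Then $\n_i\n_j\subset\n_{i+j}$, and $\n_1$ is the set of matrices that are strictly upper triangular modulo $g$. Suppose that
\[
R_j(z+1)^{-1}M(z)R_j(z)=M_{Y^{(j)}}(z)+N_j(z),\qquad N_j\in\n_j,
\]
where $Y^{(j)}$ is admissible. For $j=1$ this holds with $Y^{(1)}=0$. By partial fractions, every element of $\cO$ is the sum of a difference $f(z+1)-f(z)$ with $f\in\cO$ and an element of $z^{-1}\C[z^{-1}]$. So we can write
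\[
N_j(z)\equiv G(z+1)-G(z)+\sum_kV_kz^{-k}\pmod{\n_{j+1}},
\]
with $G\in\n_j$ and finitely many $V_k\in\n_j$ that do not depend on $z$. Then $R_{j+1}:=R_j(1+G)$ and $Y^{(j+1)}_k:=Y^{(j)}_k+V_k$ satisfy the same assumption with $j+1$ in place of $j$. Both sequences converge $g$-adically, and their limits have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sv}]
Conditions (2) and (3) are equivalent by Lemma \ref{lem:collapse}. We compare (1) and (2) in three steps.

\smallskip
\emph{Step 1: two fundamental matrices.}
Suppose that $R$ and $Y$ satisfy \eqref{eq:gauge}. In this proof we write $F$, $B$, $\Omega$ for $F[Y]$, $B[Y]$, $\Omega[Y]$. Put
\[
X_+:=RM_Y^{-1}F^{-1},\qquad X_-:=RB .
\]
By Lemma \ref{lem:an}, these matrices lie in $\GL_4(\cM[[g]])$ and satisfy
\[
X_\pm(z+1)=M(z)X_\pm(z),\qquad X_+^{-1}X_-=\Omega .
\]
Modulo any power of $g$, the matrices $X_+^{\pm1}$ are holomorphic for large $\re z$. Since $M^{\pm1}$ has a pole only at $0$, the difference equation shows that $X_+^{\pm1}$ is holomorphic for $\re z>0$. In the same way, $X_-^{\pm1}$ is holomorphic for $\re z<1$.

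For any $L\in\Mat_4(\C((g)))$ we have $X_+LX_-^\T=X_-(\Omega^{-1}L)X_-^\T$. This matrix is therefore antisymmetric if and only if
\begin{equation}\label{eq:anti}
\Omega L^\T=-L\Omega^\T .
\end{equation}
By Lemma \ref{lem:an} (4), the Laurent expansion of $X_+LX_-^\T$ at $0$ is the matrix that appears in the definition of $\Sigma(\Phi)$, and the polar part of $\Omega$ at $0$ is $\sum_s\omega_s(\Phi)[Y]z^{-s}$.

\smallskip
\emph{Step 2: \textup{(1)} implies \textup{(2)}.}
Given a formal solution, choose $R$ and $Y$ by Lemma \ref{lem:normal}. By \eqref{eq:conseq}, we have $\mu(z+1)=M\mu M^\T$. Hence
\[
L:=X_+^{-1}\mu\,(X_-^\T)^{-1}
\]
is $1$-periodic. We can also write
\[
L(z)=X_+(z+1)^{-1}\cdot M(z)\mu(z)\cdot(X_-(z)^\T)^{-1}.
\]
All three factors are holomorphic at $0$, by Step 1 and \eqref{eq:conseq}. So at each order in $g$, the entries of $L$ are entire periodic functions of polynomial growth. They are therefore constant.

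Now $\mu=X_+LX_-^\T$ is antisymmetric, so \eqref{eq:anti} holds. Let $D$ be the operator $Z\mapsto Y_1Z-ZY_1^\T$, whose powers tend to zero $g$-adically. Letting $\im z\to\pm\infty$ in \eqref{eq:anti} and using Lemma \ref{lem:an} (3), we find
\[
e^{\pi iD}L=-L^\T=e^{-\pi iD}L .
\]
Thus $\sin(\pi D)L=0$. The power series $\sin(\pi t)/t$ is invertible, so $DL=0$. It follows that $L^\T=-L$, and \eqref{eq:anti} becomes $\Omega L=L\Omega^\T$. Taking polar parts at $0$ gives \eqref{eq:polar}. The Laurent expansion of $\mu$ satisfies \eqref{eq:local}, so we have a solution of $\Sigma(\Phi)$. The last assertion of the theorem now follows from Lemma \ref{lem:collapse}.

\smallskip
\emph{Step 3: \textup{(2)} implies \textup{(1)}.}
Given a solution of $\Sigma(\Phi)$, put $\mu:=X_+LX_-^\T\in\Mat_4(\cM((g)))$. Its Laurent expansion $m$ at $0$ satisfies \eqref{eq:local} by assumption. We have $\mu(z+1)=M\mu M^\T$, so the Laurent expansion of $\mu(z+1)$ is $\widetilde m$ by \eqref{eq:conseq}. Finally, $X_+|_{g=0}$ is invertible and has entries in $\cE$. So we have a formal solution.
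\end{proof}

\begin{cor}\label{cor:aut}
Let $h$ be a field automorphism of $\C$ that fixes $\Qb$ and $\cZ^{\sv}$ pointwise. If a $\cQ$-triple extends to a formal solution, then so does its image under $h$. In particular, Theorem \ref{thm:main} \textup{(1)} holds.
\end{cor}

\begin{proof}
Since $hW=W$, the automorphism $h$ permutes the solutions of $\Sigma^{\sv}(W)$. The first claim follows from Theorem \ref{thm:sv}.

Suppose that $\Delta_n$ is transcendental over the countable field $\Qb(\cZ^{\sv})$. Then every complex number that is transcendental over this field equals $h(\Delta_n)$ for some such $h$. So $\Delta_n$ takes uncountably many values, and it is not determined.
\end{proof}

\begin{rmk}
The constant matrix $L$ in Step 2 plays the role of the gluing matrix of Gromov, Levkovich-Maslyuk and Sizov \cite{GLS}. Lemma \ref{lem:collapse} is easy to see directly when the $Y_k$ commute and $Y_kL=LY_k^\T$. Writing $\log M_Y=\sum_k\ell_kz^{-k}$ and putting $\zeta(1)=0$, we then have
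\[
F^{-1}LB^\T=F^{-1}BL=\exp\Bigl(-\sum_{k\ge1,\,j\ge0}\binom{-k}{j}\bigl(1-(-1)^{k+j}\bigr)\zeta(k+j)\,\ell_kz^j\Bigr)L .
\]
The even zeta values cancel and the odd ones are doubled.
\end{rmk}

\section{Motivic solutions and a proof of Theorem \ref{thm:main} (2)}

In this section we pass from the field $\Q(\cZ^{\sv})$ to the ring $\Qb\cZ^{\sv}$. Let $\cH$ be Brown's graded algebra of motivic MZVs \cite{Brown-MT}. It is generated by the coefficients of a series $\Phi^{\mathfrak m}\in\cG(\cH)$, which the period map $\cH\to\R$ sends to $\Phi$. Thus $\cX:=\Spec\cH$ is a closed subscheme of $\cG$. We use the following facts from \cite{DG,Brown-MT,Brown-sv}.
\begin{itemize}
\item If $\varphi\in\cX(\Lambda)$, then $\varphi(te_0,te_1)\in\cX(\Lambda[t])$.
\item The unipotent radical of the motivic Galois group acts on $\cX$ through a pro-unipotent $\Q$-subgroup $U\subset\cG$, by left multiplication for $\circledast$.
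\item The series $W$ lies in $U(\R)$.
\end{itemize}
Let $W^{1/2}$ be the unique square root of $W$ in $(U(\R),\circledast)$. The logarithm and exponential of $U$ are polynomial maps over $\Q$, so the coefficients of $W^{1/2}$ lie in $\cZ^{\sv}$. Since $\sigma(W)$ is the inverse of $W$, the series $\sigma(W^{1/2})$ is the inverse $W^{-1/2}$ of $W^{1/2}$. In particular,
\begin{equation}\label{eq:root}
(W^{1/2})^{\sv}=W=\Phi^{\sv}.
\end{equation}

\begin{df}\label{df:motivic}
A formal solution is \textbf{motivic} if its triple $(P,P^\vee,\Delta)$ is the image, under the period map $\Qb\otimes\cH\to\C$, of the triple of a solution of $\Sigma(\Phi^{\mathfrak m})$ over $\Qb\otimes\cH$.
\end{df}

The period conjecture predicts that $\Qb\otimes\cH\to\Qb\cZ$ is an isomorphism. If so, every solution of $\Sigma(\Phi)$ over $\Qb\cZ$ gives a motivic solution. The next theorem refines Theorem \ref{thm:main} (2) and does not assume that any coefficient is determined.

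\begin{thm}\label{thm:family}
Let $(P,P^\vee,\mu,\Delta)$ be a motivic solution in the state $\cQ$. Then there is a $\cQ$-triple over $\C[t]$ with the following properties.
\begin{enumerate}
\item Its value at each $t\in\C$ extends to a formal solution.
\item Its value at $t=1$ is $(P,P^\vee,\Delta)$.
\item All coefficients of its value at $t=0$ lie in $\Qb\cZ^{\sv}$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\Psi:=W^{-1/2}\circledast\Phi\in\cX(\R)$. By \eqref{eq:defsv},
\[
\sigma(\Psi)=W^{1/2}\circledast\sigma(\Phi)=W^{-1/2}\circledast\Phi=\Psi .
\]
So $\Psi_t:=\Psi(te_0,te_1)$ is also fixed by $\sigma$. Define $\Phi_t:=W^{1/2}\circledast\Psi_t\in\cX(\R[t])$. Then $\Phi_1=\Phi$ and $\Phi_0=W^{1/2}$. Moreover,
\[
W\circledast\sigma(\Phi_t)=W\circledast W^{-1/2}\circledast\Psi_t=\Phi_t ,
\]
which means that $\Phi_t^{\sv}=W$ for all $t$.

The point $\Phi_t$ is a homomorphism $\Qb\otimes\cH\to\C[t]$ that sends $\Phi^{\mathfrak m}$ to $\Phi_t$. We apply it to the solution of $\Sigma(\Phi^{\mathfrak m})$ given by Definition \ref{df:motivic} and obtain a solution of $\Sigma(\Phi_t)$ over $\C[t]$. By Lemma \ref{lem:collapse}, this is a solution of $\Sigma^{\sv}(W)$. Theorem \ref{thm:sv} now gives (1). At $t=1$ the homomorphism is the period map, which gives (2). At $t=0$ its image is generated over $\Qb$ by the coefficients of $W^{1/2}$, which gives (3).
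\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(2)}]
Along the family of Theorem \ref{thm:family}, the coefficient $\Delta_n(t)$ is a polynomial in $t$. It takes at most countably many values, so it is constant. Hence $\Delta_n=\Delta_n(1)=\Delta_n(0)\in\Qb\cZ^{\sv}$.
\end{proof}

A perturbative computation derives a formula for $\Delta_n$ from the equations and from known relations among MZVs. For such a formula, no lift of the whole solution is needed.

\begin{cor}\label{cor:formula}
Let $p\in\Qb\otimes\cH$. Suppose that $\Delta_n=p(\varphi)$ holds for every $\varphi\in\cX(\C)$ and every complex solution of $\Sigma(\varphi)$ in the state $\cQ$. Then every formal solution in the state $\cQ$ satisfies
\[
\Delta_n=p(\Phi)=p(W^{1/2})\in\Qb\cZ^{\sv}.
\]
\end{cor}

\begin{proof}
By Theorem \ref{thm:sv}, the formal solution gives a solution of $\Sigma(\Phi)$. By Lemma \ref{lem:collapse} and \eqref{eq:root}, the same datum solves $\Sigma(W^{1/2})$. Finally, $W^{1/2}=\Phi_0$ lies in $\cX(\C)$.
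\end{proof}

\end{document}
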